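# Positive curvature and $\mathbb Z_2$-tori of small rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb Z_2^r$ act effectively and isometrically, with a fixed point, on a closed positively curved $n$-manifold. We lower the rank needed for the homotopy classification from about $0.3992n$ to about $0.3546n$. We show that the fixed-point components have four-periodic mod 2 cohomology if $r\ge\varepsilon n$, for any $\varepsilon>0$ and large $n$; the previous bound was $n/8+2$. For rational cohomology, $r\ge\log_2n+3$ suffices. The main new ingredients are a splitting lemma for representations of $\mathbb Z_2^r$ and a long-range case of Kennard's mod 2 periodicity conjecture.

## 1. Introduction

Throughout, $M^n$ is a closed connected manifold of positive sectional curvature, and $G=\mathbb Z_2^r$ acts on it effectively and isometrically with a fixed point. A tilde denotes the universal cover.

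Call a manifold *standard* if it is homotopy equivalent to a sphere, a real or complex projective space, or a lens space. A *model* is one of
$$S^m,\quad \mathbb CP^m,\quad \mathbb HP^m,\quad S^2\times\mathbb HP^m,\quad S^3\times \mathbb HP^m .$$
For a closed manifold $P^m$, a class $x\in H^k(P;R)$, possibly zero, *induces periodicity* if $x\colon H^i\to H^{i+k}$ is surjective for $0\le i<m-k$ and injective for $0<i\le m-k$. We then call $H^*(P;R)$ *$k$-periodic*.

### Previous results

* Kennard, Khalili Samani and Searle [KKS] proved that $M$ is standard if $r\ge (n+1)/2$, outside six dimensions. For $r\ge(n+7)/4$ and $n\ge15$, they determined the components through the fixed point of the fixed sets of subgroups of corank at most four. They asked how far this can be improved.
* Ghazawneh [Gh] proved that $M$ is standard if $r\ge0.3992n+1.5\log_2n+2.772$.
* Bosgraaf, Escher and Searle [BES] studied a component $F$ of $M^G$. For $r\ge n/6+1$ they classified the integral cohomology of $\widetilde F$. For $r\geq n/8+2$ they showed that $F$ has the mod 2 cohomology ring of a free quotient of a model by a subgroup of $Q_{16}$.

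### New results

**Theorem A.** *If $r\ge0.3546\,n+8n^{1/3}$, then $M$ is standard.*

*More generally, let $R_{1/4}$ be the largest asymptotic rate of binary linear codes of relative distance at least $1/4$. If $\kappa>\max(R_{1/4},1/4)$ and $n$ is sufficiently large, then $r\ge\kappa n$ implies that $M$ is standard.*

The explicit bound is smaller than that of [Gh] for all $n\ge2000$. The second statement lets one insert any better coding bound, such as the recent ones in [AG, Ba].

**Theorem B.** *For every $\varepsilon>0$ there is $n_0(\varepsilon)$ such that the following hold if $n\ge n_0(\varepsilon)$ and $r\ge\varepsilon n$.*

1. *For every component $F$ of $M^G$ with $\dim F\ge2$, the ring $H^*(F;\mathbb F_2)$ is 4-periodic, and $\widetilde F$ has the mod 2 cohomology ring of a model.*
2. *In degrees at most $r/2$, the ring $H^*(\widetilde M;\mathbb F_2)$ agrees with that of a model of dimension greater than $r/2$.*

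**Theorem C.** *Let $F$ be a component of $M^G$ with $\dim F\ge2$ and $\operatorname{codim}F<2^{r-3}$. The codimension condition holds whenever $r\ge\log_2n+3$. Then $H^*(\widetilde F;\mathbb Q)$ is 4-periodic.*

For example, if $\dim F\ge8$ is divisible by four, then $\widetilde F$ has the rational cohomology of a sphere or of a complex or quaternionic projective space. Theorems B(1) and C also apply to every subgroup of $G$ of the required rank.

Theorem B rests on a purely topological result.

**Theorem D.** *For all $k,b\ge1$ there is $c(k,b)$ with the following property. Let $X$ be a path-connected space with $\sum_{i<k}\dim H^i(X;\mathbb F_2)\le b$. Let $e\in H^k(X;\mathbb F_2)$ be such that $e\colon H^i\to H^{i+k}$ is bijective for $0\le i\le c(k,b)$. Then $e$ is a power of a class of degree $1$, $2$ or $4$.*

Kennard [Ke, §6] conjectured this conclusion for a much shorter range of degrees. He proved that the minimal period $l$ is a power of two. Harper and Kennard [HK] proved the conjecture when $H^{l/2}=0$.

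The constants $c(k,b)$ and $n_0(\varepsilon)$ are ineffective. Unlike [BES], we do not enumerate the cohomology rings of non-simply connected $F$. We also do not settle the classification of $M$ itself at rank about $n/4$.

## 2. Tools

An inclusion $Q\subset P$ of closed connected manifolds is *maximally connected* if it is $(\dim Q)$-connected. A $j$-connected inclusion with $j\ge2$ lifts to a $j$-connected inclusion of universal covers. We use the following known results.

**(F1)** [Wi, Theorem 2.1] In a closed positively curved $n$-manifold, the inclusion of a closed totally geodesic submanifold of codimension $k$ is $(n-2k+1)$-connected. If $N_1,N_2$ are such submanifolds, of codimensions $k_1\le k_2$ with $k_1+k_2\le n$, then $N_1\cap N_2\subset N_2$ is $(n-k_1-k_2)$-connected.

**(F2)** [Wi, Lemma 2.2], [BES, §2] Let $R$ be $\mathbb Z$, $\mathbb Q$ or $\mathbb F_2$. If $Q\subset P$ is a maximally connected inclusion of $R$-oriented manifolds with $0<\dim Q<\dim P$, then the Poincaré dual of $Q$ induces periodicity in $H^*(P;R)$.

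**(F3)** [Ke] If $P$ is closed and simply connected, $H^*(P;\mathbb Z)$ is $k$-periodic, and $3k\le\dim P$, then $H^*(P;\mathbb Q)$ is $\gcd(4,k)$-periodic.

**(F4)** [Ke, §1] Over a field, suppose that a nonzero class of degree at most $\frac12\dim P$ induces periodicity. Then so does each of its factors of positive degree.

**(F5)** [BES, §2] A closed simply connected manifold of dimension at least 8 with 4-periodic mod 2 cohomology has the mod 2 cohomology ring of a model.

**(F6)** [Wi], [KKS, Theorems 3.2 and 3.4] If $n\ge5$ and $M^n$ contains a standard closed totally geodesic submanifold of codimension at most $(n+3)/4$, then $M$ is standard.

**(F7)** [KKS, Codimension One, Two and Three Lemmas] Let $N^m\subset M$, with $m\ge6$, be a fixed component of codimension at most 3 of an involution in $G$. If a second involution in $G$ has a fixed component of codimension at most $(m+1)/2$, then $N$ is standard.

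Fix $p\in M^G$. For $\sigma\in G$, let $M^\sigma_p$ be the fixed component through $p$, and let $|\sigma|$ be its codimension. Diagonalizing the isotropy representation identifies $G$ with a binary linear code of length $n$, in which $|\sigma|$ is the Hamming weight.

**Lemma 2.1.** *Let $G'\le G$ have rank $s\ge\log_2n+1$, and let $\sigma\in G'\setminus\{1\}$ minimize $|\sigma|$. Then*
$$n-2|\sigma|+1>s-\log_2n-2 .$$
*If $G'=G$, then $G/\langle\sigma\rangle$ acts effectively on $M^\sigma_p$.*

*Proof.* Put $d=|\sigma|$ and $j=\lceil\log_2d\rceil\le s-1$. The Griesmer bound gives
$$n\ge\sum_{i<s}\lceil d/2^i\rceil\ge(2d-1)+(s-1-j),$$
which implies the inequality. An element acting trivially on $M^\sigma_p$ has support contained in that of $\sigma$. By minimality it is $1$ or $\sigma$. ∎

**Lemma 2.2.** *Use coefficients in a field over which the closed manifold $F^f$ is orientable. Suppose $F\to N$ is $f$-connected and $x\in H^g(N)$, $g>0$, acts injectively on $H^i(N)$ for $0<i\le f-g$. Then $x|_F$ induces periodicity.*

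*Proof.* Restriction to $F$ is bijective in degrees below $f$ and injective in degree $f$. So $x|_F$ is injective in the required degrees. Surjectivity follows by Poincaré duality. ∎

## 3. A splitting lemma and the proof of Theorem C

The strategy of splitting off one weight comes from the work of Kennard, Wiemeler and Wilking on tori [KWW]. Their splitting theorem does not extend to $\mathbb Z_2$-tori. The following lemma replaces it.

**Lemma 3.1.** *Let $S$ be a spanning set of nonzero vectors in $\mathbb F_2^r$, with multiplicities $m\colon S\to\mathbb Z_{>0}$ of sum $q$. Suppose $q<2^\lambda$ for an integer $1\le\lambda\le r$. Then there are linearly independent $\chi,\psi_1,\dots,\psi_{r-\lambda}\in S$ such that*
$$m(\chi)\le q/r,\qquad m(\chi)\le m(\psi_i)\ \text{ for all } i,\qquad S\cap\big(\chi+\langle\psi_1,\dots,\psi_{r-\lambda}\rangle\big)=\{\chi\}.$$

*Proof.* Choose a basis $b_1,\dots,b_r\in S$ of maximal total multiplicity, with $m(b_r)$ the smallest. Then $m(b_r)\le q/r$. Regard $b_r+\langle b_1,\dots,b_{r-1}\rangle$ as a cube of dimension $r-1$, and let $L\ni b_r$ be its intersection with $S$. Any $\chi\in L$ can replace $b_r$ in the basis, so $m(\chi)\le m(b_r)$.

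If a face of the cube contains at least two points of $L$, choose a coordinate in which two of them differ. One of the two corresponding facets contains at least one of the points and at most half of them. Since $|L|<2^\lambda$, at most $\lambda-1$ such steps lead from the whole cube to a face containing exactly one point $\chi$ of $L$. This face has dimension at least $r-\lambda$. Choose the $\psi_i$ among the $b_i$ parallel to it. ∎

Let $F\ni p$ be a component of $M^G$, of dimension $f\geq2$ and codimension $q$. The *weights* are the characters of $G$ occurring in the normal space of $F$ at $p$. They span $\widehat G\cong\mathbb F_2^r$, and their multiplicities sum to $q$.

For a subspace $U\subset\widehat G$, let $M_U$ be the component through $p$ of the fixed set of $U^\perp\le G$. It is totally geodesic and $G$-invariant. Its tangent space at $p$ is the sum of $T_pF$ and the weight spaces of the weights in $U$. In particular $M_0=F$.

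**Lemma 3.2.** *Let $\chi,\psi$ be weights that are linearly independent modulo $U$, with $m(\chi)\le m(\psi)$. Suppose $\chi$ is the only weight in $\chi+U+\langle\psi\rangle$. Then $M_U\subset M_{U+\langle\chi\rangle}$ is maximally connected, of codimension $m(\chi)$.*

*Proof.* Inside $M_{U+\langle\chi,\psi\rangle}$, the submanifold $N_1=M_{U+\langle\psi\rangle}$ has codimension $m(\chi)$, and $N_2=M_{U+\langle\chi\rangle}$ has codimension at least $m(\psi)$. They meet transversely at $p$, since $T_pN_2$ contains the weight space of $\chi$. By (F1), $N_1\cap N_2\subset N_2$ is $(\dim M_U)$-connected. In particular $N_1\cap N_2$ is connected, so it equals $M_U$. ∎

**Proof of Theorem C.** Lemma 3.1 with $\lambda=r-3$ gives weights $\chi,\psi_1,\psi_2,\psi_3$. Put $k=m(\chi)$ and
$$N=M_{\langle\chi\rangle},\qquad Q=M_{\langle\psi_1,\psi_2\rangle},\qquad P=M_{\langle\chi,\psi_1,\psi_2\rangle}.$$
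By Lemma 3.2 with $\psi=\psi_3$, both $F\subset N$ and $Q\subset P$ are maximally connected of codimension $k$. Let $e_N\in H^k(\widetilde N)$ and $e_P\in H^k(\widetilde P)$ be the classes dual to $\widetilde F$ and $\widetilde Q$. Both induce periodicity, by (F2).

Inside $P$, the submanifolds $N$ and $Q$ are transverse along $F$. Their intersection is connected by (F1), so it equals $F$. Hence a lift $\iota\colon\widetilde N\to\widetilde P$ of the inclusion is transverse to $\widetilde Q$, with preimage $\widetilde F$. Therefore $\iota^*e_P=\pm e_N$.

Put $g=\gcd(4,k)$. Since $\dim P\ge f+3k$, (F3) gives a class $x\in H^g(\widetilde P;\mathbb Q)$ inducing periodicity. Rationally, $e_P$ is then a multiple of $x^{k/g}$, so $e_N$ is a multiple of $(\iota^*x)^{k/g}$. As $e_N$ acts injectively on $H^i(\widetilde N;\mathbb Q)$ for $0<i\le f$, so does $\iota^*x$. By Lemma 2.2, $H^*(\widetilde F;\mathbb Q)$ is $g$-periodic, hence 4-periodic. ∎

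*Remark.* If every nontrivial character is a weight, which is possible when $q=2^r-1$, then no two proper submanifolds $M_{U_1},M_{U_2}$ of any $M_U$ are transverse. So the rank in Theorem C is within an additive constant of the limit of this method.

## 4. Proof of Theorem D

In this section all cohomology has coefficients in $\mathbb F_2$, and $H=H^*(B\mathbb Z_2)=\mathbb F_2[t]$.

### 4.1. Passing to an infinite range

A space is *2-finite* if it has finitely many components and finitely many nontrivial homotopy groups, all of which are finite 2-groups. A *pro-2 space* is a cofiltered system $X=(X_\alpha)$ of such spaces, and $H^*X=\operatorname{colim}H^*X_\alpha$. Every space has a pro-2 completion with the same cohomology. Cofiltered limits of pro-2 spaces exist, and $H^*$ turns them into colimits. See [Mo] or [Lu, §3].

**Proposition 4.1.** *Let $X$ be a pro-2 space such that $A=H^*X$ is finite-dimensional in each degree and $A^0=\mathbb F_2$. Let $e\in A^k$, $k>0$, be such that $e\colon A^i\to A^{i+k}$ is bijective for all $i\ge0$. Then $e$ is a power of a class of degree $1$, $2$ or $4$.*

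*Deduction of Theorem D.* Suppose the theorem fails for $(k,b)$. Choose counterexamples $(X_\nu,e_\nu)$, $\nu\in\mathbb N$, with bijectivity for $0\le i\le\nu$. Let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$. Let $X$ be the limit, over $J\in\mathcal U$, of the pro-2 completions of $\coprod_{\nu\in J}X_\nu$. Then
$$H^iX=\operatorname*{colim}_{J\in\mathcal U}\prod_{\nu\in J}H^iX_\nu$$
is the ultraproduct of the groups $H^iX_\nu$. It has dimension at most $b$, and $H^0X=\mathbb F_2$. The class $e=(e_\nu)$ satisfies the hypothesis of Proposition 4.1. So $e=x^{k/l}$ for some $x=(x_\nu)$ of degree $l\in\{1,2,4\}$. Then $e_\nu=x_\nu^{k/l}$ for some $\nu$, a contradiction. ∎

### 4.2. Facts about unstable algebras

Let $T$ be Lannes' functor for the group $\mathbb Z_2$. For a map of unstable algebras $\varphi\colon A\to H$ and an unstable $A$-module $N$, let $T_\varphi N$ be the component of $TN$ at $\varphi$. Let $\epsilon\colon N\to T_\varphi N$ be the natural map.

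**(T1)** [La] The functors $T$ and $T_\varphi$ are exact. The functor $T$ commutes with colimits, tensor products and the Frobenius (doubling) functor. The map $\epsilon\colon H\to T_{\rm id}H$ is an isomorphism.

**(T2)** [La, DS, Mo] If $K$ is 2-finite, the components of $\operatorname{Map}(B\mathbb Z_2,K)$ correspond to the maps of unstable algebras $\varphi\colon H^*K\to H$. The component of $\varphi$ has cohomology $T_\varphi H^*K$, and evaluation at the base point induces $\epsilon$.

**(T3)** [DW, LZ] If $N$ is an unstable $H$-module that is finitely generated over $H$, then $\epsilon\colon N\to T_{\rm id}N$ becomes an isomorphism after inverting $t$.

**(T4)** [Re] Let $B$ be a connected Noetherian unstable algebra. There are finitely many maps of unstable algebras $B\to H^*(BV)$, with $V$ elementary abelian, whose kernels have nilpotent intersection and each of which makes $H^*(BV)$ a finitely generated $B$-module.

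### 4.3. Proof of Proposition 4.1

We construct an action of the group $B\mathbb Z_2$ and study its homotopy quotient. This technique is used for particular cohomology rings by Aguadé, Broto and Notbohm [ABN].

**Step 1: the minimal period.** The ring $A$ is the part of $A[e^{-1}]$ in nonnegative degrees. If $a\in A[e^{-1}]$ has degree $i$, then $a^ke^{-i}\in A^0=\mathbb F_2$. So $a$ is a unit or nilpotent.

Let $x$ be a homogeneous unit of least positive degree $l$. Then $A^{il}=\mathbb F_2x^i$ and $e=x^{k/l}$. Also $x\colon A^i\to A^{i+l}$ is bijective for all $i\geq0$. In particular $A$ is finitely generated over $\mathbb F_2[x]$. We must show that $l$ divides 4.

The nilradical of $A$ is $I=\bigoplus_{l\nmid i}A^i$, and it is a nilpotent ideal. It is closed under Steenrod squares, because the total square is a ring homomorphism. In $D=A/I=\mathbb F_2[x]$ we have $Sq(x)=x+x^2$. Hence $Sq^l$ is indecomposable, so $l=2^j$ by the Adem relations. Thus $I\mapsto0$, $x\mapsto t^l$ defines a map of unstable algebras $\varphi\colon A\to H$. It identifies $D$ with $\mathbb F_2[t^l]$.

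**Step 2: an action of $B\mathbb Z_2$.** Let $Z_\alpha\subset\operatorname{Map}(B\mathbb Z_2,X_\alpha)$ be the component determined by $\varphi$. By (T1) and (T2),
$$A_1:=\operatorname{colim}H^*Z_\alpha=T_\varphi A .$$
The topological abelian group $B\mathbb Z_2$ acts compatibly on the $Z_\alpha$ by translation in the source. This gives a ring homomorphism
$$\mu\colon A_1\to A_1[t],\qquad\mu(a)=\sum_i\partial_i(a)\,t^i,\qquad\partial_0={\rm id}.$$
An orbit map followed by evaluation induces $\varphi$. So $\mu(\epsilon x)$ is monic of degree $l$ in $t$.

*Claim: $\epsilon\colon A\to A_1$ is an isomorphism.*

Let $N$ be an unstable $D$-module, finitely generated over $D$. Since $D$ is the $j$-fold Frobenius double of $H$, (T1) gives $T_\varphi D=D$ and
$$T_{\rm id}(H\otimes_DN)=H\otimes_DT_\varphi N .$$
As $H$ is free over $D$, (T3) shows that $N\to T_\varphi N$ becomes an isomorphism after inverting $x$. Apply this to the finitely many nonzero modules $I^s/I^{s+1}$. By exactness, $A\to A_1$ becomes an isomorphism after inverting $x$.

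Next, $\epsilon x$ is not a zero divisor in $A_1$, by an argument of Broto and Henn [BH]. If $(\epsilon x)a=0$, then $\mu(\epsilon x)\mu(a)=0$. Since $\mu(\epsilon x)$ is monic, $\mu(a)=0$, and so $a=0$.

Thus $A\subset A_1\subset A[x^{-1}]$. Now $A_1$ lives in nonnegative degrees, where $A[x^{-1}]$ equals $A$. This proves the claim.

We identify $A_1$ with $A$. Let $Y_\alpha$ be the Borel construction of the action on $Z_\alpha$. There are compatible fibration sequences
$$B\mathbb Z_2\to Z_\alpha\xrightarrow{\ \pi\ }Y_\alpha\to K(\mathbb Z_2,2).$$
In the colimit, restriction to the fibre $B\mathbb Z_2$ is $\varphi$. Put $B=\operatorname{colim}H^*Y_\alpha$.

Recall that $H^*K(\mathbb Z_2,2)=\mathbb F_2[h_0,h_1,\dots]$, where $\deg h_i=2^i+1$ and $h_{i+1}=Sq^{2^i}h_i$. We also write $h_i$ for its image in $B$. In the Serre spectral sequence of $\pi$, the class $t^{2^i}$ transgresses to $h_i$.

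**Step 3: $B$ is a finitely generated module over a subalgebra generated by finitely many $h_i$.** The ring homomorphism $\mu$ preserves nilpotence, so $\mu(I)\subset I[t]$. Hence every $\partial_i$ preserves every power of $I$. For $a\ge1$ and $y\in A^i$ with $0\le i<l$, we have
$$\partial_{al}(x^ay)=y+\sum_{s=1}^{i}\partial_{al-s}(x^a)\,\partial_s(y),\qquad\partial_{al-s}(x^a)\in A^s\subset I .$$
So $y\mapsto\partial_{al}(x^ay)$ is unipotent with respect to the $I$-adic filtration. Consequently
$$\partial_{al}\colon A^{al+i}\to A^i\ \text{ is bijective for } a\ge0,\ 0\le i<l.\tag{1}$$

The Pontryagin algebra $\Lambda=H_*(B\mathbb Z_2)$ has a basis $\gamma_i$ dual to the $t^i$, and it is exterior on the $\gamma_{2^i}$. The $\gamma_{al}$ span the subalgebra $\Lambda''$ generated by the $\gamma_{2^i}$ with $i\ge j$. By (1), the graded dual $A^\vee$ is a free $\Lambda''$-module of finite rank. Let $\Lambda'=\Lambda\otimes_{\Lambda''}\mathbb F_2$, which is exterior on $j$ generators. Change of rings gives
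$$\operatorname{Ext}_\Lambda(A^\vee,\mathbb F_2)\cong\operatorname{Ext}_{\Lambda'}(\mathbb F_2\otimes_{\Lambda''}A^\vee,\mathbb F_2).$$
The module $\mathbb F_2\otimes_{\Lambda''}A^\vee$ is finite-dimensional. So the right side is finitely generated over the polynomial ring $\operatorname{Ext}_{\Lambda'}(\mathbb F_2,\mathbb F_2)$.

The left side is the $E_2$-term of the colimit of the Rothenberg–Steenrod spectral sequences [RS] of the actions on the $Z_\alpha$. This is a first-quadrant spectral sequence of algebras converging to $B$. It receives a map from the spectral sequence of a point,
$$\operatorname{Ext}_\Lambda(\mathbb F_2,\mathbb F_2)\Rightarrow H^*K(\mathbb Z_2,2),$$
which collapses because both sides have the same Poincaré series. So our polynomial ring acts through permanent cycles represented by polynomials in the $h_i$. Since it is Noetherian, $E_\infty$ is finitely generated over it. Step 3 follows. In particular $B$ is Noetherian.

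**Step 4: $B$ is finitely generated over $\mathbb F_2[h_0,h_1]$.** Let $\xi\colon B\to H^*(BV)$ be one of the maps in (T4). View $\xi(h_0)$ as a quadratic form on $V$.

Suppose it vanishes at some $v\ne0$. Then the composite $B\to H^*(B\langle v\rangle)$ kills $h_0$, and hence every $h_i$. By Step 3 its image is finite-dimensional. This is impossible, because $H^*(B\langle v\rangle)$ is a finitely generated $B$-module.

So the form has no nontrivial zero, and $\dim V\le2$ by the Chevalley–Warning theorem. If $V\ne0$, the pair $(\xi h_0,\xi h_1)$ is
$$(u^2,\,0)\qquad\text{or}\qquad(u^2+uw+w^2,\ u^2w+uw^2),$$
where $u$, respectively $u,w$, is a basis of $H^1(BV)$. In both cases $H^*(BV)$ is finitely generated over $\mathbb F_2[h_0,h_1]$. By (T4), so is the quotient of $B$ by a nilpotent ideal. As $B$ is Noetherian, so is $B$.

**Step 5: a degree count.** Fix an index $\alpha_0$ such that $x$ comes from $H^*Z_{\alpha_0}$. We work in the derived category of local systems of $\mathbb F_2$-complexes on $Y_{\alpha_0}$, with constant object $\mathbf 1$. For an object $\mathcal E$, write
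$$\mathbb H^*(\mathcal E)=\operatorname*{colim}_{\alpha\ge\alpha_0}H^*(Y_\alpha;\mathcal E),$$
where $\mathcal E$ is pulled back to $Y_\alpha$. This functor takes exact triangles to long exact sequences of $B$-modules.

Let $\mathcal F=R\pi_*\mathbb F_2$. Then $\mathbb H^*(\mathbf 1)=B$ and $\mathbb H^*(\mathcal F)=A$. The stalks of $\mathcal F$ have cohomology $H$. So the truncations $\tau_{\le i}\mathcal F$ have successive quotients $\mathbf 1[-i]$ for $i\ge0$.

Put $\mathcal C=\tau_{\le l-1}\mathcal F$. The map $x\colon\mathcal F[-l]\to\mathcal F$ is multiplication by $t^l$ on stalks, so $\mathcal C$ maps isomorphically to its cone. Hence
$$\mathbb H^*(\mathcal C)\cong A/xA,\quad\text{which vanishes in degrees above } l-1.\tag{2}$$

Now define
$$\mathcal K_0=\operatorname{cone}(h_0\colon\mathbf 1[-2]\to\mathbf 1),\qquad\mathcal K_1=\operatorname{cone}(h_1\colon\mathbf 1[-3]\to\mathbf 1),\qquad\mathcal K=\mathcal K_0\otimes\mathcal K_1 .$$
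The object $\mathcal K$ is an iterated extension of $\mathbf 1,\mathbf 1[-1],\mathbf 1[-2],\mathbf 1[-3]$.

By Step 4, the kernel and cokernel of $h_0$ on $B$ are finitely generated over $\mathbb F_2[h_1]$. Hence so is $\mathbb H^*(\mathcal K_0)$. The kernel and cokernel of $h_1$ on this module are then finite-dimensional, so $\mathbb H^*(\mathcal K)$ is finite-dimensional. It is nonzero in degree 0. Let $d$ be its top nonzero degree.

We estimate the top degree of $\mathbb H^*(\mathcal C\otimes\mathcal K)$ in two ways.

* Filtering $\mathcal K$ and using (2) shows that it is at most $l+2$.
* Consider the triangle $\tau_{\le l-2}\mathcal F\otimes\mathcal K\to\mathcal C\otimes\mathcal K\to\mathcal K[-(l-1)]$. The first term is an iterated extension of the $\mathcal K[-i]$ with $0\le i\le l-2$, so it has no cohomology above degree $d+l-2$. Hence $\mathbb H^{d+l-1}(\mathcal C\otimes\mathcal K)\cong\mathbb H^d(\mathcal K)\ne0$.

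Therefore $d\le3$. In particular $\mathbb H^5(\mathcal K)=0$.

**Step 6: conclusion.** In the colimit of the Serre spectral sequences of $\pi$, the bottom row $E_{i+2}^{*,0}$ is the image of $B\to\mathbb H^*(\tau_{\le i}\mathcal F)$. The classes $h_0$ and $h_1$ are the transgressions of $t$ and $t^2$. So they vanish in $\mathbb H^*(\tau_{\le1}\mathcal F)$ and $\mathbb H^*(\tau_{\le2}\mathcal F)$ respectively. The unit maps therefore extend to maps
$$\mathcal K_0\to\tau_{\le1}\mathcal F,\qquad\mathcal K_1\to\tau_{\le2}\mathcal F .$$
These exist on $Y_{\alpha_0}$, since the transgressions already hold there. Multiplying them shows that the unit $\mathbf 1\to\tau_{\le3}\mathcal F$ factors through $\mathcal K$. By Step 5, $E_5^{5,0}=0$.

Since $t^4$ is transgressive, it is now a permanent cycle. So $t^4$ lies in $\varphi(A)=\mathbb F_2[t^l]$, and $l$ divides 4. ∎

## 5. Proof of Theorem B

In this section cohomology again has coefficients in $\mathbb F_2$. We first show that the geometry supplies the Betti number bound in Theorem D.

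**Proposition 5.1.** *For every $k\ge1$ there is $n_1(k)$ with the following property. Let $P$ be a closed connected positively curved manifold of dimension $m\ge n_1(k)$. Suppose an isometric involution $\sigma$ has a maximally connected fixed component $Q\subset P$ of codimension $k$. Then $H^*(P)$ is 4-periodic, and $\widetilde P$ has the cohomology ring of a model.*

*Proof.* Assume $m>k^2+k+8$. By (F2), the class $e\in H^k(P)$ dual to $Q$ induces periodicity. If $e=0$, then $P$ is a mod 2 cohomology sphere, and so is 4-periodic.

Suppose $e\ne0$. By periodicity and Poincaré duality, $e\colon H^i\to H^{i+k}$ is bijective for $0\le i\le m-k$. In particular the ring $H^*(P)$ is generated in degrees at most $k$.

Write $b(\cdot)$ for the total Betti number, and put $\beta=\sum_{i<k}\dim H^i(P)$. The Betti numbers of $P$ and $Q$ agree below degree $m-k$, and both equal 1 in that degree. So Poincaré duality gives
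$$b(P)-b(Q)=\beta.\tag{3}$$

In Borel cohomology, the restriction $H^*_\sigma(P)\to H^*_\sigma(Q)=H^*(Q)[t]$ is bijective in degrees below $m-k$. For $a\in H^*(P)$ of such a degree, let $\hat a\in H_\sigma^*(P)$ be the class restricting to $a|_Q$. Then $\hat a$ is a lift of $a$, and $a\mapsto\hat a$ is multiplicative in this range.

By the Leray–Hirsch theorem, $H^*_\sigma(P)$ is free of rank $b(P)$ over $\mathbb F_2[t]$. As an $\mathbb F_2[t]$-algebra it is generated by the $\hat a$ with $0<\deg a\le k$. The localization theorem gives
$$H^*_\sigma(P)[t^{-1}]\cong H^*(P^\sigma)[t^{\pm1}].$$
Hence $b(P^\sigma)=b(P)$. Moreover, restriction to points in distinct components of $P^\sigma$ gives distinct graded $\mathbb F_2[t]$-algebra maps $H^*_\sigma(P)\to\mathbb F_2[t]$.

There are at most two such maps. Indeed, if $a$ has degree $i$ with $0<i\le k$, then $a^k$ is $0$ or $e^i$. So $\hat a^k$ is $0$ or $\hat e^{\,i}$ accordingly. The image of $\hat a$ is $0$ or $t^i$, and is determined by its $k$-th power. So the map is determined by the image of $\hat e$, which is $0$ or $t^k$.

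By (3), it follows that $P^\sigma=Q\sqcup Q'$ with $Q'$ connected and $b(Q')=\beta$. Frankel's theorem [Fr] gives $\dim Q'<k$. Since $Q'$ is totally geodesic, Gromov's Betti number theorem [Gr] bounds $\beta$ by a constant $b_k$ depending only on $k$.

If $m\ge c(k,b_k)+k$, then Theorem D shows that $e$ is a power of a class of degree 1, 2 or 4. That class induces periodicity by (F4). So $H^*(P)$ is 4-periodic.

Finally, $\sigma$ lifts to an involution of $\widetilde P$ with maximally connected fixed component $\widetilde Q$. So $H^*(\widetilde P)$ is also 4-periodic, and (F5) applies. ∎

**Proof of Theorem B(1).** Use the notation of Section 3. Put $\lambda=\lfloor\log_2n\rfloor+1$ and $s=\lfloor r/\lambda\rfloor$. Note that $s\to\infty$ as $n\to\infty$.

Apply Lemma 3.1 to the weights in $U_0=\widehat G$. This gives a weight $\chi_1$ and a subspace $U_1=\langle\psi_1,\dots,\psi_{r-\lambda}\rangle$ spanned by weights. Apply the lemma again to the weights in $U_1$, and continue.

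We obtain $U_0\supset\dots\supset U_s$ and weights $\chi_i\in U_{i-1}\setminus U_i$ such that $\chi_i$ is the only weight in $\chi_i+U_i$. Thus $\chi_1,\dots,\chi_s$ are independent, and their span contains no other weight. Also $m(\chi_1)\le n/r\le1/\varepsilon$. Renumber the $\chi_i$ by increasing multiplicity, which preserves this bound.

For $J\subset\{1,\dots,s-1\}$, write $M_J=M_{\langle\chi_i\,:\,i\in J\rangle}$. By Lemma 3.2 with $\psi=\chi_s$, each inclusion $M_J\subset M_{J\cup\{i\}}$ with $i<s$ is maximally connected. Put
$$P=M_{\{1,\dots,s-1\}},\qquad Q=M_{\{2,\dots,s-1\}}.$$
Then $F\subset P$ is $f$-connected, and $Q\subset P$ is maximally connected of codimension at most $1/\varepsilon$. An element of $G$ on which $\chi_1$ is nontrivial and the other $\chi_i$ are trivial acts on $P$ with fixed component $Q$.

Since $\dim P\ge s-1$, Proposition 5.1 applies for large $n$. By Lemma 2.2, $H^*(F)$ is 4-periodic.

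It remains to identify $H^*(\widetilde F)$. Suppose $\widetilde F$ is not a cohomology sphere. By Poincaré duality its top class is a product of classes of lower degree, and these come from $\widetilde P$. So $H^*(\widetilde F)$ is the truncation above degree $f$ of the model ring $H^*(\widetilde P)$.

A truncation of the ring of a projective space is a ring of the same kind. For $S^z\times\mathbb HP^m$, let $u$ and $x$ be the generators, of degrees $z\in\{2,3\}$ and 4. The top class of the truncation cannot be a power of $x$, since $u$ would then pair trivially with every class. So the truncation is the ring of some $S^z\times\mathbb HP^{m'}$. ∎

**Proof of Theorem B(2).** Let $n$ be large, and put $N_0=M$. For $0\le i\le r/4$, choose $\sigma_i\in G$ whose fixed component $N_{i+1}\subset N_i$ through $p$ has the least positive codimension $k_i$.

By Lemma 2.1, the effective quotient $G_i$ of $G$ on $N_i$ has rank $r-i$. By the same lemma and (F1), each inclusion $N_{i+1}\subset N_i$ has connectivity at least $3r/4-\log_2n-2$. Since $\sum k_i\le n$, some $i\le r/4$ satisfies
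$$k:=k_i\le4n/r\le4/\varepsilon .$$

The subgroup of $G_i$ acting trivially on the normal space of $N_{i+1}\subset N_i$ at $p$ has rank at least $3r/4-k$. Choose a nontrivial element of this subgroup whose fixed component $P\subset N_i$ through $p$ has least codimension. By Lemma 2.1 and (F1), both $\dim P$ and the connectivity of $P\subset M$ are at least
$$3r/4-k-\log_2n-2>r/2+1 .$$

The submanifolds $P$ and $N_{i+1}$ of $N_i$ are transverse at $p$, and $P$ has codimension at least $k$. By (F1), $P\cap N_{i+1}\subset P$ is maximally connected of codimension $k$. It is a fixed component of $\sigma_i|_P$. By Proposition 5.1, $\widetilde P$ has the cohomology ring of a model. Finally, $H^*(\widetilde M)\to H^*(\widetilde P)$ is bijective in degrees at most $r/2$. ∎

## 6. Proof of Theorem A

We separate the geometric induction of [Wi, KKS] from the coding bound.

**Proposition 6.1.** *Let $\phi$ be a function such that $\phi(n)-n/4$ is nondecreasing and at least 8. Suppose that, for every $n$, each binary linear code of length $n$ and dimension at least $\phi(n)$ has a nonzero word of Hamming weight at most $(n+3)/4$. Then $r\ge\phi(n)$ implies that $M$ is standard.*

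*Proof.* We induct on $n$. Since $n\ge r\ge n/4+8$, the statement is vacuous for $n\le10$. Choose $\sigma\ne1$ with $k=|\sigma|$ minimal, and put $N=M^\sigma_p$. Then $k\le(n+3)/4$. By (F6) it suffices to show that $N$ is standard. Note that $r\ge n/4+8\ge\log_2n+6$, so Lemma 2.1 applies.

If $k\ge4$, then $N$ has an effective action of rank $r-1\ge\phi(n)-1\ge\phi(n-k)$ fixing $p$. So $N$ is standard by induction.

If $k\le3$, apply Lemma 2.1 to a complement of $\langle\sigma\rangle$ in $G$. It gives a second involution $\tau$ with $n-2|\tau|+1>3$. Thus $|\tau|<(n-2)/2\le(\dim N+1)/2$, and $N$ is standard by (F7). ∎

The papers [KKS, Gh] use the Elias–Bassalygo bound. We use an explicit form of the first linear programming bound [MRRW], proved by the spectral method of [FT, NS]. Put
$$a_0=\tfrac12-\tfrac{\sqrt3}4,\qquad\rho=-a_0\log_2a_0-(1-a_0)\log_2(1-a_0)=0.35457\ldots$$

**Lemma 6.2.** *Let $C\subset\mathbb F_2^n$ be a linear code of dimension $r$ whose nonzero words all have Hamming weight greater than $(n+3)/4$. Then $r<\rho n+8n^{1/3}$.*

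*Proof.* For $n\le42$ this follows from $r\le n$. Let $n\ge43$, and set
$$m=\lceil n^{1/3}\rceil\ge4,\qquad\theta=\frac\pi{m+1},\qquad\eta=0.8\,n^{-2/3},\qquad a=a_0+\eta .$$
Since $\theta\le2/\pi$, we have $\cos\theta\ge1-\theta^2/2\ge1-\theta/\pi$, and so $\tan\theta\le\pi/m$. Also $\sqrt3/2-\eta\ge0.8$. Therefore
$$16a(1-a)=1+16\eta\big(\tfrac{\sqrt3}2-\eta\big)\ge1+10.24\,n^{-2/3}\ge1+\tan^2\theta.\tag{4}$$

Let $\mathcal A$ be the adjacency operator of the cube $\mathbb F_2^n$. Let $u_i$ be the indicator function of the Hamming sphere of radius $i$, normalized to unit length. Then $\langle\mathcal Au_{i-1},u_i\rangle=\sqrt{i(n-i+1)}$, which is at least $n\sqrt{a(1-a)}$ for $an\le i\le n/2$.

Put $s=\lceil an\rceil-1$. Let $\Omega$ be the Hamming ball of radius
$$w=s+m-1<a_0n+1.8\,n^{1/3}<n/2 .$$
The function $\sum_{i=1}^m\sin(i\theta)\,u_{s+i-1}$ is supported in $\Omega$. By (4), its Rayleigh quotient is at least
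$$2n\cos\theta\sqrt{a(1-a)}\ge n/2 .$$
Extend a Perron eigenvector of the subgraph induced on $\Omega$ by zero. This gives a nonzero function $g\ge0$, supported in $\Omega$, with $\mathcal Ag\ge\frac n2g$ pointwise.

Sum $g$ over the cosets of $C^\perp$ to get a function $\bar g\geq0$ on $\mathbb F_2^n/C^\perp$, a group of order $2^r$. It satisfies $\bar{\mathcal A}\bar g\ge\frac n2\bar g$ for the induced operator $\bar{\mathcal A}$. The eigenfunctions of $\bar{\mathcal A}$ are the characters $c\in C$, with eigenvalues $n-2|c|$. For $c\ne0$ these are at most $n/2-2$.

Let $\delta$ be the proportion of $\|\bar g\|^2$ carried by the constant character. The support of $\bar g$ has at most $|\Omega|$ points, so $\delta\le|\Omega|/2^r$ by the Cauchy–Schwarz inequality. On the other hand,
$$n/2\le n\delta+(n/2-2)(1-\delta).$$
Combining the two inequalities gives $2^r\le(n/4+1)|\Omega|$.

Let $z=a_0/(1-a_0)$, so that $0<\log_2(1/z)<3.8$. From $|\Omega|\le z^{-w}(1+z)^n$ we get
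$$\log_2|\Omega|\le\rho n+(w-a_0n)\log_2(1/z)\le\rho n+6.84\,n^{1/3}.$$
Finally, for $y=n^{1/3}\ge3.5$ we have $(1+y^3/4)\exp(-0.8y)\le0.07+0.66<1$. Hence $\log_2(n/4+1)<1.16\,n^{1/3}$, and the lemma follows. ∎

**Proof of Theorem A.** For the first statement, apply Proposition 6.1 with $\phi(n)=\rho n+8n^{1/3}$, using Lemma 6.2.

For the second, choose $\kappa'$ with $\max(R_{1/4},1/4)<\kappa'<\kappa$. By the definition of $R_{1/4}$, the function $\phi(n)=\kappa'n+C$ satisfies the hypotheses of Proposition 6.1 for a sufficiently large constant $C$. For large $n$ we have $\kappa n\ge\phi(n)$. ∎
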